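\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Ex}{\mathcal{R}^*}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Optimal weighted restriction estimates in all dimensions]{Optimal weighted Fourier restriction estimates for the sphere in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents, endpoints included, for which the Fourier extension operator of the unit sphere in $\R^d$ with weight $\prod_j(1+|x_j|)^{-\alpha_j}$ maps $L^r$ to $L^q$. For $1<r<q$, for $1<r=q<2$ and for $q=2\le r$ we characterize all admissible weights that decrease in each $|x_j|$. If $d\ge3$ and $\min\{q,r\}>2$, the positive results use the recently announced solution of the unweighted Restriction Conjecture.
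\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the surface measure on the unit sphere $\Sp\subset\R^d$. We ask for which weights $w$ the Fourier extension operator
$$
 (\Ex F)(x):=\int_{\Sp}e^{ix\cdot\omega}F(\omega)\,d\sigma(\omega)
$$
satisfies $\|w\,\Ex F\|_{L^q(\R^d)}\les\|F\|_{L^r(\Sp)}$. For $w=1$ this is the Restriction Conjecture. It was proved for $d=2$ by Fefferman \cite{Fef} and Zygmund \cite{Zyg}. For $d\ge3$ it is \cite[Theorem~1.1]{Chung}, a preprint which adds the critical line to the open range obtained in the preprint \cite{OAI}.

\begin{thm}[Fefferman, Zygmund; OpenAI, Chung]\label{thm:R}
Let $1\le r\le\infty$ and $1\le q<\infty$. Then $\Ex:L^r(\Sp)\to L^q(\R^d)$ is bounded if and only if $q>\frac{2d}{d-1}$ and $q\ge\frac{d+1}{d-1}r'$.
\end{thm}

Our first topic is the operator
$$
 (\Ex_\alpha F)(x):=(\Ex F)(x)\prod_{j=1}^d(1+|x_j|)^{-\alpha_j},\qquad \alpha_1\ge\dots\ge\alpha_d\ge0 .
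$$
We put $b_j:=\frac1q-\alpha_j$, so that $b_1\le\dots\le b_d$, and we write $t^+:=\max\{t,0\}$. The case $q=\infty$ is trivial. So is $r=1$, where approximating a point mass shows that $b_d<0$ is the exact condition. In the plane, Bloom and Sampson \cite{BS} settled the case $q=r=2$, $\alpha_1=\alpha_2$, and Mandel \cite{Man} gave the complete answer.

\begin{thm}[Mandel]\label{thm:M}
Let $d=2$, $1<r\le\infty$ and $0<q<\infty$. Then $\Ex_\alpha:L^r\to L^q$ is bounded if and only if $b_1+b_2<\frac12$ and $b_1^++2b_2^+\le\frac1{r'}$, with equality admitted only if $r\le q$ and $b_1\neq0$.
\end{thm}

We solve the problem in every dimension. The answer is governed by
$$
 \kappa:=2b_d^++\sum_{j=1}^{d-1}\Big(b_j^++\big(b_j-\tfrac1r\big)^+\Big)-\frac{d-1}{r'} .
$$

\begin{thm}\label{thm:main}
Let $d\ge2$, $1<r\le\infty$ and $0<q<\infty$. Then $\Ex_\alpha:L^r(\Sp)\to L^q(\R^d)$ is bounded if and only if one of the following holds:
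\begin{itemize}
\item[(i)] $r>q$, $\kappa<0$, $b_d<\frac1{r'}$, and $b_d<\frac12$ in case $q<2$;
\item[(ii)] $r\le q$, $\kappa<0$ and $b_d\le\frac1{r'}$;
\item[(iii)] $r\le q$, $\kappa=0$, $b_d\le\frac1{r'}$, no $b_j$ vanishes, and $\alpha_{d-1}>0$ in case $q=r>2$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:main}~
\begin{itemize}
\item[(a)] For $d=2$ this is Theorem~\ref{thm:M}. For $q=r=2$ and equal exponents the condition is $\alpha_j\ge\frac1{d+1}$, which extends the Bloom--Sampson threshold $\frac13$.
\item[(b)] In the plane, Knapp examples and the constant density account for all conditions. This is no longer so for $d\ge3$. For instance, if $d=3$, $\alpha=(1,0,0)$ and $q=r=\frac52$, then both tests are passed, and the estimate fails because of Besicovitch sets.
\item[(c)] The case $\alpha=0$ is Theorem~\ref{thm:R}, so some dependence on that result is unavoidable. The preprints \cite{Chung,OAI} enter only our sufficiency proofs, and only if $d\ge3$ and $\min\{q,r\}>2$. Indeed, for $q\le2$ we do not use Theorem~\ref{thm:R}. For $r\le2$ we need it only in the range $q>\frac{2(d+2)}d$, where it follows from \cite{Tao,TVV}. The same applies to Theorem~\ref{thm:main2}.
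\end{itemize}
\end{rem}

In a large range of exponents the special form of the weight plays no role. We call $w:\R^d\to[0,\infty]$ \emph{monotone} if $w(x)\le w(y)$ whenever $|x_j|\ge|y_j|$ for all $j$. Radially decreasing weights, tensor products of even decreasing functions, and their sums and products are monotone. Let $B_\rho:=\prod_j[-\rho_j,\rho_j]$ and $T_\rho:=\min\{\min_j\rho_j^2,\max_j\rho_j\}$. We define
\begin{align*}
 [w]_{r,q}&:=\sup_{\rho\in[1,\infty)^d}\Big(\frac{T_\rho}{\rho_1\cdots\rho_d}\Big)^{1/r'}\|w\|_{L^q(B_\rho)},\\
 \mathcal Xw(\omega)&:=\int_0^\infty\int_{[-1,1]^d}w\Big(t\omega_1+\frac{y_1}{\omega_1},\dots,t\omega_d+\frac{y_d}{\omega_d}\Big)^2\,dy\,dt\qquad(\omega\in\Sp).
\end{align*}
The first quantity tests the estimate on Knapp examples. The second integrates $w^2$ along a ray, blurred as the uncertainty principle dictates.

\begin{thm}\label{thm:main2}
Let $d\ge2$ and let $w$ be monotone. With constants depending only on $d,q,r$:
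\begin{itemize}
\item[(i)] If $1<r<q<\infty$ or $1<r=q<2$, then $\|w\Ex\|_{L^r\to L^q}\simeq[w]_{r,q}$.
\item[(ii)] If $2\le r\le\infty$, then $\|w\Ex\|_{L^r\to L^2}^2\simeq\|\mathcal Xw\|_{L^{(r/2)'}(\Sp)}$.
\end{itemize}
\end{thm}

\begin{rem}~
\begin{itemize}
\item[(a)] If $q\ge r'$, monotonicity shows that it suffices to test on the tubes with one side $\rho_l=T$ and all other sides $T^{1/2}$.
\item[(b)] Part (i) fails for $2\le q=r\le\frac{2d}{d-1}$. Take $w^2=((2+|x|)\log(2+|x|))^{-1}$ if $q=2$ and $w=(1+|x|)^{\frac{d-1}2-\frac dq}$ otherwise. Then $[w]_{q,q}<\infty$ by (a), but $w\,\Ex1\notin L^q$.
\item[(c)] If $r\ge q>\frac{2d}{d-1}$, every monotone $w\in L^q_{loc}$ is admissible by Theorem~\ref{thm:R}. For general monotone weights we leave open the ranges $q<\min\{r,2\}$ and $2<q\le\min\{r,\frac{2d}{d-1}\}$. A criterion in the latter would give the exact growth of the local restriction constants, logarithms included.
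\end{itemize}
\end{rem}

To our knowledge Theorem~\ref{thm:main2} is new even for $d=2$. Part (i) is a counterpart for the sphere of the Fourier inequalities with radially monotone weights in \cite{Hei,JS}. As in Adams' trace theorem \cite{Ada}, a testing condition becomes sufficient off the diagonal. Part (ii) is related to the Mizohata--Takeuchi problem. That problem has a positive answer for radial weights \cite{BRV,CS} and for certain planar weights \cite{Sha,HWZ}, and a negative one in general \cite{Cai}. An almost sharp $L^2$ theorem for anisotropic operators in $\R^d$ is announced in \cite{Abd}; we have not been able to compare it with our case $q=r=2$.

From \cite{Man} we take the plan of interpolating between the unweighted theorem and Plancherel-type bounds, and then along the critical line; see also \cite{KLOS}. We do not carry it out for $\Ex$ itself. Instead we split phase space according to the time that a wave packet spends in a dyadic box, and interpolate for each time separately. We prove Theorem~\ref{thm:main2} first.

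\section{Preliminaries}

Put $n:=d-1$ and $\D:=\{1,2,4,\dots\}$. For $J\subset\{1,\dots,d\}$ we write $x=(x_J,x_{J^c})$. Inequalities, maxima and minima of vectors are taken componentwise. In Sections 2--4, $W=w^q$ is monotone and also denotes the measure $W\,dx$, and no implicit constant depends on it. Two consequences of monotonicity are used without comment: the mean of $W$ over $B_\rho$ is nonincreasing in each $\rho_j$, and no translate of $B_\rho$ has more mass than $B_\rho$.

\subsection*{Decomposition of space}
Let $I_1:=[-1,1]$ and $I_R:=\{R/2<|t|\le R\}$ for $R\in2\D$. The cells $A_R:=\prod_jI_{R_j}$, $R\in\D^d$, partition $\R^d$. Let $W_R$ be the largest mass of a unit lattice cube in $\overline{A_R}$. It is nonincreasing in each $R_j$.

Let $\ell\in[1,\infty)^d$ with $\ell_j\in2\D$ for $j\notin J$. We write $\langle W\rangle_{J,\ell}$ for the mean of $W(x_J,\ell_{J^c}/2)$ over $|x_j|\le\ell_j$, $j\in J$. Comparing each cell with the one obtained by halving those $R_j$, $j\in J$, that exceed $1$, we get
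\begin{equation}\label{eq:cells}
 \sum_{R\le\ell,\ R_{J^c}=\ell_{J^c}}W_R|B_R|\les|B_\ell|\,\langle W\rangle_{J,\ell}\les W(B_\ell).
\end{equation}

Fix a Schwartz function $\psi_1$ with $|\psi_1|\ge1$ on $I_1$ and spectrum in $[-1,1]$. For $R\in2\D$ put $\psi_R(t):=2tR^{-1}\psi_1(t/R)$. Then $\|\psi_R\|_2^2\les R$ and $\sum_{R\in\D}|\psi_R|^2\les1$. For $R\in\D^d$ let $\psi_R(x):=\prod_j\psi_{R_j}(x_j)$, so that $|\psi_R|\ge1$ on $A_R$. The Plancherel--P\'olya inequality states that $\sum_{z\in\mathbb Z^d}\sup_{z+[0,1]^d}|g|^q\les\|g\|_q^q$ if $g$ has spectrum in $[-2,2]^d$. It yields
\begin{equation}\label{eq:PP}
 \int_{A_R}|\Ex F|^2\,W\les W_R\|\psi_R\Ex F\|_2^2 .
\end{equation}

\subsection*{Decomposition of the sphere}
Let $\chi$ be smooth, even and nonincreasing on $[0,\infty)$, with $\ind_{[-1,1]}\le\chi\le\ind_{[-2,2]}$. Let $\Delta$ be the set of $\delta$ with $1/\delta_j\in\D$ for all $j$ and $\max_j\delta_j\ge1/(2\sqrt d)$. Then $F=\sum_{\delta\in\Delta}F_\delta$ almost everywhere, where
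$$
 F_\delta:=F\prod_j\big(\chi(\omega_j/\delta_j)-\chi(2\omega_j/\delta_j)\big)
$$
is supported in $S_\delta:=\{\omega\in\Sp:\delta_j/2\le|\omega_j|\le2\delta_j\text{ for all }j\}$. These sets have bounded overlap, and $\sigma(S_\delta)\les\pi_\delta:=\prod_j\delta_j$.

To each pair $(\delta,R)$ we attach the time
$$
 \tau=\tau(\delta,R):=\min_j\tau_j\in\D,\qquad\tau_j:=\max\{R_j/\delta_j,\ \delta_j^{-2}\},
$$
as well as
$$
 L_j:=\max\{R_j,1/\delta_j\},\qquad\rho_j:=\max\{R_j,\tau^{1/2}\},\qquad\gamma=\gamma(\delta,R):=\prod_j\frac{L_j}{\rho_j}.
$$
Since $\tau\le L_j/\delta_j\le L_j^2$, we have $L_j\ge\rho_j$. Looking at an index with $\delta_j\simeq1$ we also find $T_\rho\gtrsim\tau$. The pieces $\Ex F_\delta$ are orthogonal on each cell up to an arbitrarily small power of $\gamma$.

\begin{prop}\label{prop:orth}
For $\eps>0$, $R\in\D^d$ and $\Delta'\subset\Delta$,
$$
 \Big\|\psi_R\sum_{\delta\in\Delta'}\Ex F_\delta\Big\|_2^2\les_\eps\sum_{\delta\in\Delta'}\gamma(\delta,R)^\eps\|\psi_R\Ex F_\delta\|_2^2 .
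$$
\end{prop}
\begin{proof}
The spectrum of $\psi_R\Ex F_\delta$ lies in $S_\delta+\prod_j[-1/R_j,1/R_j]$. By Plancherel and Cauchy--Schwarz it suffices to show $\sum_{\delta'}\gamma(\delta',R)^{-\eps}\les1$, where $\delta'$ runs over the indices whose set meets that of a fixed $\delta$.

For such $\delta'$ there are $\omega\in S_\delta$ and $\omega'\in S_{\delta'}$ with $|\omega_j-\omega_j'|\le2/R_j$ for all $j$. Let $K:=\{j:\delta_jR_j\ge8\}$. For $j\in K$ we have $\delta_j'\simeq\delta_j$ and $|\omega_j^2-\omega_j'^2|\les\delta_j/R_j\le1/\tau$. For $j\notin K$ we have $\delta_j'\les1/R_j$ and $\delta_j^2\simeq1/\tau_j\le1/\tau$. As $|\omega|=|\omega'|$, it follows that $\sum_{j\notin K}\omega_j'^2\les1/\tau$. Hence $\delta_j'\les1/\rho_j$ for $j\notin K$, and $\tau(\delta',R)\gtrsim\tau$. By symmetry $\tau(\delta',R)\simeq\tau$. Therefore $\gamma(\delta',R)\gtrsim\prod_{j\notin K}(\delta_j'\rho_j)^{-1}$, and the sum is bounded by a product of geometric series.
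\end{proof}

We also need a multiparameter form of a classical embedding of Hardy--Littlewood type. For $L\in\D^n$ and $h\ge0$ on $\R^n$ put $N_L(h)^2:=\sum_Q(\int_Qh)^2$, where $Q$ runs over the dyadic boxes with sides $1/L_1,\dots,1/L_n$.

\begin{prop}\label{prop:flat}
If $1<r<2$ and $q\ge r$, then $\sum_{L\in\D^n}(L_1\cdots L_n)^{q/r'}N_L(h)^q\les\|h\|_r^q$.
\end{prop}
\begin{proof}
We may take $q=r$. If $n=1$, then $N_L(h)\le\|h\|_1$ and $N_L(h)\le L^{-1/2}\|h\|_2$. So the sublinear map $h\mapsto(LN_L(|h|))_L$ has weak types $(1,1)$ and $(2,2)$ when $L\in\D$ is given the mass $1/L$, and Marcinkiewicz' theorem applies. If $n>1$, Minkowski's inequality gives $N_L(h)\le N_{L_1}(g)$ with $g(\xi_1):=N_{(L_2,\dots,L_n)}(h(\xi_1,\cdot))$. Now sum in $L_1$ and use induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2} -- Sufficient conditions}

We begin in $L^2$. For $T\in\D$ and $\delta\in\Delta$ let
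$$
 J:=\{j:T\delta_j^2\le1\},\qquad\ell_j:=\max\{T\delta_j,1/\delta_j\},\qquad Y(T,\delta):=T\langle W\rangle_{J,\ell},
$$
and put $X(\delta):=\sum_{T\in\D}Y(T,\delta)$. Below, $m$ runs over the multi-indices in $\mathbb N_0^d$ with $2^m\delta:=(2^{m_j}\delta_j)_j\in\Delta$.

\begin{lem}\label{lem:L2}
For all $T\in\D$ and $\delta\in\Delta$,
$$
 \sum_{R:\,\tau(\delta,R)=T}W_R\,\gamma(\delta,R)^{1/2}\|\psi_R\Ex F_\delta\|_2^2\les\|F_\delta\|_2^2\sum_m2^{-|m|/2}Y(T,2^m\delta).
$$
\end{lem}
\begin{proof}
Let $\tau(\delta,R)=T$ and $R':=\min\{R,\ell\}$. For $j\notin J$ we have $R_j\ge T\delta_j$, so $R_j'=\ell_j$. If the minimum defining $\tau$ is attained at $i$, then $R_i=R_i'$ and $\ell_i=T\delta_i$. Moreover $W_R\le W_{R'}$ and $\gamma=\prod_{j\in J}\ell_j/\max\{R_j',T^{1/2}\}$.

Fix $R'$ and $i$, and sum $\|\psi_R\Ex F_\delta\|_2^2$ over the corresponding $R$. In the variables $j\ne i$ with $R_j'=\ell_j$ we use $\sum_{R_j}|\psi_{R_j}|^2\les1$. In the other variables $j\neq i$ we have $R_j=R_j'$ and $\ell_j=1/\delta_j$. There, Bernstein's inequality removes $|\psi_{R_j}|^2$ and gains the factor $R_j'/\ell_j$. For fixed $x_i$, Plancherel's theorem bounds the integral of $|\Ex F_\delta|^2$ over the remaining variables by $C\delta_i^{-1}\|F_\delta\|_2^2$. Finally, integration in $x_i$ gives the factor $R_i'$. So the sum is $\les T|B_{R'}||B_\ell|^{-1}\|F_\delta\|_2^2$.

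It remains to sum in $R'$. For $j\in J$ let $m_j$ be the largest integer with $2^{-m_j}\ell_j\ge\max\{R_j',T^{1/2}\}$, and let $m_j:=0$ for $j\notin J$. Then $\gamma\simeq2^{|m|}$. The pair $(T,2^m\delta)$ has the same set $J$, and its side lengths are $2^{-m_j}\ell_j\ge R_j'$. By \eqref{eq:cells}, the sum of $TW_{R'}|B_{R'}||B_\ell|^{-1}$ over all $R'$ with a given $m$ is $\les2^{-|m|}Y(T,2^m\delta)$.
\end{proof}

Together with \eqref{eq:PP} and Proposition~\ref{prop:orth} this gives
\begin{equation}\label{eq:L2}
 \int|\Ex F|^2\,W\les\sum_\delta\|F_\delta\|_2^2\sum_m2^{-|m|/2}X(2^m\delta)\les\|F\|_2^2\,\sup_\delta X(\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}~(ii), upper bound]
Let $p:=(r/2)'$. We use \eqref{eq:L2}, the bounds $\|F_\delta\|_2^2\les\pi_\delta^{1/p}\|F_\delta\|_r^2$ and $\pi_\delta\le\pi_{2^m\delta}$, and H\"older's inequality. They show that $\|w\Ex\|^2$ is controlled by the norm of $X$ in $\ell^p(\Delta;\pi_\delta)$.

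The sets $\{\omega\in\Sp:\delta_j/(4d)\le|\omega_j|\le4d\delta_j\text{ for all }j\}$ have measure $\simeq\pi_\delta$ and bounded overlap. So it suffices to show that $X(\delta)\les\mathcal Xw(\omega)$ on such a set. Let $c>0$ be small and $cT\le t\le2cT$. For $j\in J$, the point $t\omega_j+y_j/\omega_j$ covers $[-c\ell_j,c\ell_j]$ as $y_j$ runs through $[-1,1]$. For $j\notin J$ and $|y_j|\le c$, it has modulus at most $\ell_j/2$. Hence these $t$ contribute $\gtrsim Y(T,\delta)$ to $\mathcal Xw(\omega)$. Summing in $T$ finishes the proof.
\end{proof}

We now split the operator according to $\tau$:
$$
 \Ex F=\sum_{T\in\D}G_TF,\qquad G_TF:=\sum_R\ind_{A_R}\sum_{\delta:\,\tau(\delta,R)=T}\Ex F_\delta .
$$
Let $M_T$ be the largest mass of the $d$ tubes $\{|x_l|\le T,\ |x_j|\le T^{1/2}\text{ for }j\ne l\}$.

\begin{lem}\label{lem:GT}
Assume $q=r=2$, or $1<r<q<\infty$ and $r'\le q\le\frac{d+1}{d-1}r'$. Then
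$$
 \|G_TF\|_{L^q(W)}\les M_T^{1/q}\,T^{-\frac n{2r'}}\|F\|_r .
$$
\end{lem}
\begin{proof}
Clearly $\|G_TF\|_\infty\le\|F\|_1$. By the Riesz--Thorin theorem it is enough to treat $q=r=2$ and the line $q=\frac{d+1}{d-1}r'>\frac{2d}{d-1}$.

We always have $\ell_j\ge T^{1/2}$ for all $j$ and $\ell_l\gtrsim T$ for some $l$. Hence $Y(T,\delta)\les TW(B_\ell)/|B_\ell|\les M_TT^{-n/2}$. So the case $q=r=2$ follows from \eqref{eq:PP}, Proposition~\ref{prop:orth} and Lemma~\ref{lem:L2}.

On the line, $M_{2T}\les M_T$ shows that it suffices to estimate $H_T:=\sum_{T'\ge T}G_{T'}$. The condition $\tau(\delta,R)\ge T$ means that $\delta_j\le\max\{R_j/T,T^{-1/2}\}$ for all $j$. So on $A_R$,
$$
 H_TF=\Ex\Big(F\prod_j\chi(\omega_j/\beta_j)\Big),
$$
where $\beta_j$ is the largest element of $1/\D$ not exceeding this bound. The right side is the convolution of $\Ex F$ with a product of bump functions at the scales $1/\beta_j$. Let $K:=\{j:R_j\le T^{1/2}\}$, so that $\beta_j\simeq T^{-1/2}$ for $j\in K$. Let $\mathcal M$ be the composition of the one-dimensional Hardy--Littlewood maximal operators in the variables $j\notin K$. H\"older's inequality in the variables $j\in K$ gives
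$$
 |H_TF(x)|^q\les T^{-|K|/2}\int\big(\mathcal M\Ex F\big)(y_K,x_{K^c})^q\,dy_K .
$$
We have $|x_j|\ge T^{1/2}/2$ for $j\notin K$. If $T>4d$ and $H_TF(x)\neq0$, then $\beta_l\ge1/(2\sqrt d)$ for some $l$, and hence $l\notin K$ and $|x_l|\gtrsim T$. Let $z$ be the vector of these lower bounds, so that $W(x)\le W(x_K,z)$. Then
$$
 T^{-|K|/2}\int_{[-T^{1/2},T^{1/2}]^K}W(x_K,z)\,dx_K\les M_TT^{-\frac{d+1}2},
$$
and for $T\le4d$ this holds without a special index $l$. Summing over the finitely many $K$ and $l$ we obtain
$$
 \int|H_TF|^q\,W\les M_TT^{-\frac{d+1}2}\|\Ex F\|_q^q .
$$
Since $d+1=nq/r'$, Theorem~\ref{thm:R} completes the proof.
\end{proof}

To sum in $T$ we use Bourgain's device \cite{Bou}.

\begin{lem}\label{lem:sum}
Let $1<r_0\le q_0<\infty$ and $\lambda:=q_0/r_0'$. Fix $W$, and suppose that
$$
 \|G_TF\|_{L^q(W)}\les T^{\frac n2(\frac\lambda q-\frac1{r'})}\|F\|_r\qquad(T\in\D)
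$$
for all $(r,q)$ near $(r_0,q_0)$. Then $\Ex:L^{r_0}\to L^{q_0}(W)$ is bounded.
\end{lem}
\begin{proof}
Let $(r,q)$ be near $(r_0,q_0)$ with $q=\lambda r'$, and let $|F|\le\ind_E$. The hypothesis for the exponents $\frac1r\pm\eps$ gives $\|G_TF\|_{L^q(W)}\les\sigma(E)^{1/r}(T^{n/2}\sigma(E))^{\pm\eps}$. The smaller of the two bounds is summable in $T$, so $\Ex$ has restricted type $(r,q)$. Real interpolation \cite[Section~5.3]{BL} between two such points gives $\Ex:L^{r_0}\to L^{q_0,r_0}(W)\subset L^{q_0}(W)$.
\end{proof}

For part (i) we normalize $[w]_{r,q}=1$ and put $\lambda:=q/r'$. The hypothesis then reads
\begin{equation}\label{eq:K}
 W(B_\rho)\les\big(|B_\rho|/T_\rho\big)^\lambda\qquad\text{for all }\rho\in[1,\infty)^d .
\end{equation}
It depends on the exponents only through $\lambda$. We distinguish three cases.

\begin{lem}\label{lem:big}
If $\lambda>1$ and $r<q$, then \eqref{eq:K} implies that $\Ex:L^r\to L^q(W)$ is bounded.
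\end{lem}
\begin{proof}
If $\lambda\ge\frac{d+1}{d-1}$, then $r<q$ forces $q>\frac{2d}{d-1}$. All unit cubes have mass $\les1$, so the claim follows from the Plancherel--P\'olya inequality and Theorem~\ref{thm:R}. Otherwise Lemma~\ref{lem:GT} applies to all exponents near $(r,q)$. Since $M_T\les T^{n\lambda/2}$, we conclude by Lemma~\ref{lem:sum}.
\end{proof}

\begin{lem}\label{lem:small}
If $\lambda<1$ and $r\le q$, then \eqref{eq:K} implies that $\Ex:L^r\to L^q(W)$ is bounded.
\end{lem}
\begin{proof}
Here $r<2$. We may assume $q\le2$, because larger $q$ follow by interpolating the case $q=2$, with the same $W$ and $\lambda$, with $L^1\to L^\infty$. H\"older's inequality on each cell, \eqref{eq:PP} and Proposition~\ref{prop:orth} give
\begin{equation}\label{eq:small}
 \int|\Ex F|^q\,W\les\sum_\delta\sum_RW_R|B_R|\,\gamma^{\lambda/2}\Big(|B_R|^{-1}\|\psi_R\Ex F_\delta\|_2^2\Big)^{q/2}.
\end{equation}
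Fix $\delta$ and $i$, and consider those $R$ for which $\tau=\tau_i$. For these, $\rho_i=L_i=\delta_i\tau$. Write $L':=(L_j)_{j\ne i}$ and $\rho':=(\rho_j)_{j\neq i}$.

Let $h$ be the density of the image of $|F_\delta|\sigma$ under the projection that omits $\omega_i$. Then $\|h\|_r\les\delta_i^{-1/r'}\|F_\delta\|_r$. Two points of $S_\delta$ with $|\omega_j-\omega_j'|\le2/R_j$ satisfy $|\omega_j-\omega_j'|\le4/L_j$. So Plancherel's theorem yields
$$
 |B_R|^{-1}\|\psi_R\Ex F_\delta\|_2^2\les\iint_{|\omega_j-\omega_j'|\le2/R_j\ \forall j}|F_\delta(\omega)F_\delta(\omega')|\,d\sigma\,d\sigma\les N_{L'}(h)^2 .
$$

Now fix $L'$ and $\rho'$ as well. Among the finitely many $R$ with these values pick one with the largest $\tau$. Its box $B_\rho$ contains all the $B_R$ in question. By \eqref{eq:cells}, \eqref{eq:K} and $T_\rho\gtrsim\tau$, these $R$ satisfy
$$
 \sum W_R|B_R|\,\gamma^{\lambda/2}\les\Big(\delta_i\prod_{j\ne i}\rho_j\Big)^\lambda\prod_{j\ne i}\Big(\frac{L_j}{\rho_j}\Big)^{\lambda/2}.
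$$
Each $\rho_j\le L_j$ is a power of $\sqrt2$, so the sum of this over $\rho'$ is $\les(\delta_i\prod_{j\ne i}L_j)^\lambda$. By Proposition~\ref{prop:flat}, the pair $(\delta,i)$ contributes $\les\delta_i^\lambda\|h\|_r^q\les\|F_\delta\|_r^q$ to \eqref{eq:small}. Since $q\ge r$, we can sum in $\delta$.
\end{proof}

\begin{lem}\label{lem:one}
If $\lambda=1$ and $q=r'>2$, then \eqref{eq:K} implies that $\Ex:L^r\to L^q(W)$ is bounded.
\end{lem}
\begin{proof}
Let $V(s,t)$ be the largest value of $W$ at the points with one coordinate $t$ and all others $s$. It is nonincreasing in $s,t\ge0$. For $s\ge1$, \eqref{eq:K} for tubes gives
\begin{equation}\label{eq:V}
 \int_0^{s^2}V(s,t)\,dt\les1,\qquad\text{and hence}\qquad V(s,t)\les1/t\quad\text{for }0<t\le s^2 .
\end{equation}
Put $\underline x:=\min_j|x_j|$. Let $\widetilde W(x)$ be the largest value of $W$ at the $d$ points obtained from $x$ by replacing one coordinate $x_l$ with $\max\{|x_l|,\underline x^2\}$. Then $\widetilde W\le W$ is monotone, and $\widetilde W(x)=W(x)$ unless $\max_j|x_j|\le\underline x^2$. Therefore, almost everywhere,
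$$
 W(x)\le\widetilde W(x)+\sum_k\min_{l\ne k}U(x_k,x_l),\qquad U(s,t):=V(|s|,|t|)\ind_{\{1\le|s|\le|t|\le s^2\}} .
$$

\emph{Step 1: the weight $\widetilde W$.} We estimate $Y(T,\delta)$ for this weight. Where $\underline x\ge T^{1/2}/2$ we use $\widetilde W(x)\les\underline x^{-2}$, which follows from \eqref{eq:V} and $W(B_{(1,\dots,1)})\les1$. These points contribute
$$
 \les\sum_{k\in J}T^{1/2}\delta_k+\sum_{k\notin J}(T^{1/2}\delta_k)^{-2}.
$$
At all other points in the mean, $|x_k|<T^{1/2}$ for some $k\in J$. Let $\rho$ be $\ell$ with $\ell_k$ replaced by $T^{1/2}$. Then $T_\rho\gtrsim T$, and by \eqref{eq:K} these points contribute $\les TW(B_\rho)/|B_\ell|\les T^{1/2}\delta_k$. Summing in $T$ gives $X(\delta)\les1$. By \eqref{eq:L2}, $\Ex$ maps $L^2$ to $L^2(\widetilde W)$, and by interpolation it maps $L^{q'}$ to $L^q(\widetilde W)$.

\emph{Step 2: a planar estimate.} For $d^{-1/2}\le\mu\le1$ let
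$$
 \mathcal E_\mu f(s,t):=\int_0^{2\pi}e^{i\mu(s\cos\vartheta+t\sin\vartheta)}f(\vartheta)\,d\vartheta .
$$
We claim that $\|\mathcal E_\mu f\|_{L^q(U)}\les\|f\|_{q'}$ for all $q>2$. By real interpolation with $L^1\to L^\infty$ it suffices to prove this for $2<q\le6$ and $|f|\le\ind_E$. Plancherel's theorem and the planar $L^2\to L^6$ estimate give
\begin{equation}\label{eq:loc}
 \int_{[-T,T]^2}|\mathcal E_\mu f|^p\les T^{\frac{6-p}4}|E|^{\frac p2}\qquad(2\le p\le6,\ T\ge1).
\end{equation}
Put $s_0:=\max\{1,|E|^{-1}\}\simeq|E|^{-1}$ and split $\iint|\mathcal E_\mu f|^qU$ into three parts.
\begin{itemize}
\item The part $|s|\le s_0$ is $\les|E|^qs_0$ by \eqref{eq:V}.
\item On $|t|>s_0^2$ we have $U\les1/|t|$. By \eqref{eq:loc} this part is $\les\sum_{T\in s_0^2\D}T^{\frac{2-q}4}|E|^{\frac q2}$.
\item On the rest, $U\le V(s_0,|t|)$ and $s_0\le|s|\le|t|\le s_0^2$. By \eqref{eq:loc} with $p=2$, this part is $\les|E|^{q-1}\sum_TT\,V(s_0,T)$, where $T\in s_0\D$ and $T\le s_0^2$. The sum is bounded by \eqref{eq:V}.
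\end{itemize}
All three bounds are $\les|E|^{q-1}$, which proves the claim.

\emph{Step 3: slicing.} Fix $k$. After splitting $F$, we may assume that $\omega_k^2+\omega_l^2\ge1/d$ on its support for some $l\ne k$. Write $(\omega_k,\omega_l)=\mu(\cos\vartheta,\sin\vartheta)$, and let $\eta$ and $z$ collect the other coordinates of $\omega$ and $x$. Then $\mu=\sqrt{1-|\eta|^2}$, $d\sigma=d\vartheta\,d\eta$ and
$$
 \Ex F(x)=\int e^{iz\cdot\eta}\,\mathcal E_\mu\big(F(\cdot,\eta)\big)(x_k,x_l)\,d\eta .
$$
The Hausdorff--Young inequality in $z$, Minkowski's inequality and Step 2 give $\int|\Ex F|^qU(x_k,x_l)\,dx\les\|F\|_{q'}^q$. For $d=2$ this is just Step 2.
\end{proof}

Lemmas~\ref{lem:big}--\ref{lem:one} cover all exponents of Theorem~\ref{thm:main2}~(i).

\section{Proof of Theorem~\ref{thm:main2} -- Necessary conditions}

\begin{lem}\label{lem:knapp}
For $1\le r\le\infty$ and $0<q<\infty$ we have $[w]_{r,q}\les\|w\Ex\|_{L^r\to L^q}$.
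\end{lem}
\begin{proof}
Let $\rho_l=\max_j\rho_j$ and let $c>0$ be small. The set where $\omega_l>0$ and $|\omega_j|\le c/\rho_j$ for all $j\ne l$ has measure $\simeq\prod_{j\ne l}\rho_j^{-1}$. On it, $\omega_l$ ranges over an interval of length at most $\max_j\rho_j^{-2}$. Cut this interval into $\les\rho_l/T_\rho$ pieces of length at most $c/\rho_l$. One piece determines a set $\Sigma$ with $\sigma(\Sigma)\gtrsim T_\rho/(\rho_1\cdots\rho_d)$, and $|\Ex\ind_\Sigma|\ge\sigma(\Sigma)/2$ on $B_\rho$. Now test with $\ind_\Sigma$.
\end{proof}

\begin{lem}\label{lem:beam}
For each $\omega\in S_\delta$ there is a function $0\le F^\omega\le1$, supported where the $j$-th coordinate has modulus $\simeq\delta_j$ for all $j$, such that $\int|\Ex F^\omega|^2w^2\gtrsim\pi_\delta\,\mathcal Xw(\omega)$.
\end{lem}
\begin{proof}
By symmetry we may assume that all $\omega_j$ are positive and that $\omega_d$ is the largest. Let $\phi(\xi):=\sqrt{1-|\xi|^2}$ and
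$$
 f(\xi):=\prod_{j<d}\chi\Big(\frac{\xi_j-\omega_j}{c\,\omega_j}\Big)
$$
with small $c>0$. Define $F^\omega$ by $\Ex F^\omega(x',s)=\int e^{i(x'\cdot\xi+s\phi(\xi))}f(\xi)\,d\xi$. On the support of $f$ we have $|\partial_j\phi|\les\omega_j$. Let $g(t)$ be the inner integral in $\mathcal Xw(\omega)$, and let $\Lambda$ be a large constant.

On the box $\{|x_j|\le1/\omega_j\text{ for all }j\}$ the phase varies by $O(c)$ in $\xi$, so $|\Ex F^\omega|\gtrsim\pi_\delta$ there. Hence $\int|\Ex F^\omega|^2w^2\gtrsim\pi_\delta\,g(0)\gtrsim\pi_\delta\int_0^\Lambda g$.

Now let $s\ge1$. Put $P:=\{j<d:s\omega_j^2\le1\}$ and $Q:=\{j<d:s\omega_j^2>1\}$. Fix $x_P$ with $|x_j|\le1/\omega_j$ for $j\in P$. As a function of $x_Q$, $\Ex F^\omega$ is the Fourier transform of
$$
 h(\xi_Q):=\int e^{i(x_P\cdot\xi_P+s\phi(\xi))}f(\xi)\,d\xi_P .
$$
The phase varies by $O(c)$ in $\xi_P$. Therefore $\|h\|_2^2\simeq\pi_\delta\prod_{j\in P}\omega_j$, and $\|\partial_jh\|_2\les s\omega_j\|h\|_2$ for $j\in Q$. By Plancherel and Chebyshev, for large $\Lambda$ at least half of $\int|\Ex F^\omega|^2dx_Q$ comes from the set where $|x_j|\le\Lambda s\omega_j/2$ for all $j\in Q$. Integrating in $x_P$ gives
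$$
 \int|\Ex F^\omega(x',s)|^2w(x',s)^2\,dx'\gtrsim\pi_\delta\int_{[-1,1]^P}w\Big(\big(\tfrac{y_j}{\omega_j}\big)_{j\in P},\tfrac{\Lambda s}2\omega_Q,s\Big)^2dy\gtrsim\pi_\delta\,g(\Lambda s).
$$
The last step uses that $|\Lambda s\omega_j+y_j/\omega_j|\ge\Lambda s\omega_j/2$ for $j\in Q\cup\{d\}$, and that $\Lambda\omega_d/2\ge1$. It remains to integrate over $s\ge1$.
\end{proof}

Lemma~\ref{lem:knapp} completes the proof of part (i). For part (ii), pick points $\omega^\delta\in S_\delta$ for finitely many $\delta$. Test with $\sum\pm c_\delta F^{\omega^\delta}$ and average over the signs. Lemma~\ref{lem:beam} yields
$$
 \sum c_\delta^2\pi_\delta\,\mathcal Xw(\omega^\delta)\les\|w\Ex\|^2\,\|(c_\delta)\|^2_{\ell^r(\Delta;\pi_\delta)} .
$$
Since the points are arbitrary and $\sigma(S_\delta)\les\pi_\delta$, duality gives $\|\mathcal Xw\|_{(r/2)'}\les\|w\Ex\|^2$. \qed

\section{Proof of Theorem~\ref{thm:main} -- Sufficient conditions}

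Now $W=\prod_j(1+|x_j|)^{-a_j}$ with $a_j:=q\alpha_j$, and constants may depend on $\alpha$. We may assume that no $b_j$ vanishes, that is, $a_j\ne1$. In (iii) this is a hypothesis, and in (i) and (ii) we can lower the offending $\alpha_j$ slightly. With $c_j:=\min\{a_j,1\}$ we have $b_j^+=(1-c_j)/q$, and the mean of $(1+|t|)^{-a_j}$ over $[-\rho,\rho]$ is $\simeq\rho^{-c_j}$ for $\rho\ge1$. Put
$$
 \kappa_l:=2b_l^++\sum_{j\ne l}b_j^+-\frac n{r'} .
$$
Since $b^+-(b-\frac1r)^+$ is nondecreasing in $b$,
\begin{equation}\label{eq:kappa}
 \kappa_l+\sum_{j\ne l}\big(b_j-\tfrac1r\big)^+\le\kappa\qquad\text{for all }l .
\end{equation}
If $r\le q$, the sum vanishes and $\kappa=\kappa_d$. For $r\ge q$ we need a refinement of Lemma~\ref{lem:GT}.

\begin{lem}\label{lem:power}
Let $p\le r$, and suppose that $(p,q)$ is a pair of exponents as in Lemma~\ref{lem:GT}. Then
$$
 \|G_TF\|_{L^q(W)}\les\|F\|_r\sum_{l=1}^dT^{\kappa_l/2}\prod_{j\ne l}\ \sum_{y\in\D,\ y\le T^{1/2}}y^{\frac1p-\frac1r-\frac{c_j}q}.
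$$
\end{lem}
\begin{proof}
Partition the sphere into the sets
$$
 \Sigma_y:=\big\{\omega:y_j\le\max\{1,T^{1/2}|\omega_j|\}<2y_j\text{ for all }j\big\},\qquad y\in\D^d .
$$
If $\Sigma_y\ne\emptyset$, then all $y_j\le T^{1/2}$, the largest entry satisfies $y_l\simeq T^{1/2}$, and $\sigma(\Sigma_y)\les\prod_{j\ne l}y_jT^{-1/2}$.

Let $y_j\ge4$. If $S_\delta$ meets $\Sigma_y$ and $\tau(\delta,R)=T$, then $\delta_j\ge2T^{-1/2}$ and so $R_j\ge T\delta_j\ge y_jT^{1/2}/2$. Hence, where $G_T(F\ind_{\Sigma_y})\neq0$, the weight $W$ is dominated by the monotone weight
$$
 \prod_{j:\,y_j\ge4}(y_jT^{1/2})^{-c_j}\prod_{j:\,y_j<4}(1+|x_j|)^{-a_j}.
$$
For this weight $M_T\les T^{(d+1)/2}\prod_j(y_jT^{1/2})^{-c_j}$. Lemma~\ref{lem:GT} and H\"older's inequality give
\begin{align*}
 \|G_T(F\ind_{\Sigma_y})\|_{L^q(W)}&\les T^{\frac{d+1}{2q}-\frac n{2p'}}\prod_j(y_jT^{1/2})^{-\frac{c_j}q}\,\sigma(\Sigma_y)^{\frac1p-\frac1r}\|F\|_r\\
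 &\les T^{\kappa_l/2}\prod_{j\ne l}y_j^{\frac1p-\frac1r-\frac{c_j}q}\,\|F\|_r .
\end{align*}
Now sum in $y$.
\end{proof}

The following five cases exhaust (i)--(iii).

\smallskip
\emph{Case 1: $r<q$ or $r=q<2$.} By Theorem~\ref{thm:main2}~(i) we must bound $T_\rho^{1/r'}\prod_j\rho_j^{b_j^+-1/r'}$. All $\rho_j$ are at least $T_\rho^{1/2}$, some $\rho_l$ is at least $T_\rho$, and $b_j^+\le\frac1{r'}$. So the expression is at most $T_\rho^{\kappa_l/2}\le1$.

\smallskip
\emph{Case 2: $q=r=2$.} Here $\kappa_l=1-c_l-\frac12\sum_{j\ne l}c_j\le0$ for all $l$. Given $\delta$, choose $l$ with $\delta_l\simeq1$ and put $z_j:=T^{1/2}\delta_j$. Then
$$
 Y(T,\delta)\les T\prod_j\ell_j^{-c_j}\les T^{\kappa_l}\prod_{j\ne l}\min\{z_j,1/z_j\}^{c_j}.
$$
Some $c_j$ with $j\ne l$ is positive, since otherwise $\kappa_j=1-c_l/2>0$ for these $j$. So $X(\delta)\les1$, and \eqref{eq:L2} applies.

\smallskip
\emph{Case 3: $2\le q\le r$ and $\kappa<0$.} If $q>\frac{2d}{d-1}$, use Theorem~\ref{thm:R}. Otherwise apply Lemma~\ref{lem:power} with $p=2$ if $q=2$, and with $p$ slightly below $q$ if $q>2$. The exponent of $y$ is $b_j^+-\frac1r+\frac1p-\frac1q$. By \eqref{eq:kappa} we get $\|G_TF\|_{L^q(W)}\les T^{\kappa/4}\|F\|_r$, which is summable.

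\smallskip
\emph{Case 4: $q=r=:q_0>2$, $\kappa=0$ and $\alpha_{d-1}>0$.} These conditions imply $q_0<\frac{2d}{d-1}$ and $c_j>0$ for $j<d$. We keep $W$ fixed and let $(r,q)$ vary. With $\lambda:=q_0-1$ we then have
$$
 \kappa_d=n\Big(\frac\lambda q-\frac1{r'}\Big),\qquad\kappa_l=\kappa_d-\frac{c_l-c_d}q .
$$
Take $p<q_0$ close to $q_0$, and $(r,q)$ much closer to $(q_0,q_0)$. Then $\eta:=\frac1p-\frac1r$ is positive and smaller than every positive $c_j/q$. The inner sums in Lemma~\ref{lem:power} are bounded, except for $j=d$ when $c_d=0$. That sum is $\les T^{\eta/2}$. It occurs only for $l\ne d$, where $\kappa_l+\eta\le\kappa_d$. Hence $\|G_TF\|_{L^q(W)}\les T^{\kappa_d/2}\|F\|_r$, and Lemma~\ref{lem:sum} gives the claim.

\smallskip
\emph{Case 5: $q<\tilde q:=\min\{r,2\}$.} By (i) we have $b_d<1/\tilde q$. For small $\eps>0$ the numbers $\tilde\alpha_j:=1/\tilde q-b_j-\eps$ are positive. Passing to $(\tilde\alpha,r,\tilde q)$ replaces $b_j$ by $b_j+\eps$, so these parameters are covered by Case 1 or Case 3. Since $\alpha_j-\tilde\alpha_j>\frac1q-\frac1{\tilde q}$, H\"older's inequality gives $\|\Ex_\alpha F\|_q\les\|\Ex_{\tilde\alpha}F\|_{\tilde q}$. \qed

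\section{Proof of Theorem~\ref{thm:main} -- Necessary conditions}

Assume that $\Ex_\alpha:L^r\to L^q$ is bounded, and let $w$ be its weight. Suppose first that $r\le q$. Lemma~\ref{lem:knapp} with $\rho=(1,\dots,1,T)$ gives $b_d\le\frac1{r'}$. With $\rho=(T^{1/2},\dots,T^{1/2},T)$ it gives
$$
 T^{\kappa/2}(\log T)^{\#\{j:\,b_j=0\}/q}\les1\qquad(T\ge2).
$$
So $\kappa\le0$, and $\kappa<0$ if some $b_j$ vanishes. What remains is the last condition in (iii) and the case $r>q$.

For both we use random signs. Take finitely many disjoint sets $\theta\subset\Sp$, numbers $v_\theta\ge0$ and points $x_\theta\in\R^d$. Khintchine's inequality, applied to $\sum\pm v_\theta e^{-ix_\theta\cdot\omega}\ind_\theta$, yields
\begin{equation}\label{eq:Kh}
 \Big\|w\Big(\sum_\theta v_\theta^2\,|\Ex\ind_\theta(\cdot-x_\theta)|^2\Big)^{1/2}\Big\|_q\les\Big\|\sum_\theta v_\theta\ind_\theta\Big\|_r .
\end{equation}
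Below $c>0$ is a small constant. The first argument adapts that of Beckner, Carbery, Semmes and Soria \cite{BCSS}.

\begin{lem}
If $q=r>2$ and $\alpha_{d-1}=\alpha_d=0$, then $\kappa<0$.
\end{lem}
\begin{proof}
Let $T=N^2$ for a large integer $N$. For $m=1,\dots,N$ let $\theta_m$ be the cap of radius $c/N$ centered at $(0,\dots,0,\cos\frac mN,\sin\frac mN)$. Then $|\Ex\ind_{\theta_m}|\gtrsim T^{-n/2}$ on $[-N,N]^{d-2}\times P_m$, where $P_m$ is a planar $T\times N$ rectangle pointing in the direction of the center.

There is a compact null set $Z\subset\R^2$ containing a unit segment in every direction. Translate each $P_m$ into the $N$-neighbourhood of $TZ$. Then $|\bigcup P_m|=o(T^2)$, while $\sum|P_m|=T^2$. Since $q>2$, H\"older's inequality shows that
$$
 \Gamma_T:=T^{-2}\int\Big(\sum_m\ind_{P_m}\Big)^{q/2}\longrightarrow\infty\qquad(T\to\infty).
$$
The weight does not depend on $x_{d-1},x_d$. So \eqref{eq:Kh} with $v_\theta=1$ and these translations gives
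$$
 \Gamma_T^{1/q}\,T^{-\frac n2+\frac2q+\frac12\sum_{j\le d-2}b_j^+}\les T^{\frac{1-n}{2q}} .
$$
This says $\Gamma_T^{1/q}T^{\kappa/2}\les1$, whence $\kappa<0$.
\end{proof}

From now on all $x_\theta$ are zero.

\begin{lem}
If $r>q$, then $b_d<\frac1{r'}$. If $q<2$, then $b_d<\frac12$.
\end{lem}
\begin{proof}
The sets $\Omega_k:=[-c,c]^n\times(c2^{k-1},c2^k]$, $k\ge1$, are disjoint and satisfy $\|w\|_{L^q(\Omega_k)}\simeq2^{kb_d}$. Let $\theta$ be a zone $\{t<\omega_d\le t+2^{-k}\}$ contained in $\{0<\omega_d\le\frac12\}$. Then $|\Ex\ind_\theta|\simeq\sigma(\theta)\simeq2^{-k}$ on $\Omega_k$.

Suppose $b_d\ge\frac1{r'}$. Use the zones with $t=2^{-k}$ and $v_\theta=2^{k/r}$ for $k=2,\dots,N+1$. Each $\Omega_k$ contributes $\gtrsim1$ to the $q$-th power of the left side of \eqref{eq:Kh}. Thus $N^{1/q}\les N^{1/r}$ for all $N$, which forces $r\le q$.

Suppose $b_d\ge\frac12$. For $N\in\D$ cut $\{0<\omega_d\le\frac12\}$ into $N$ zones of equal height. Cut the $m$-th of them into zones $\theta$ of height $2^{-k}$, where $k=N+m$, and take $v_\theta=1$. On $\Omega_k$ the square function is $\gtrsim(2^{-k}/N)^{1/2}$. Thus $N^{1/q-1/2}\les1$, which forces $q\ge2$.
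\end{proof}

\begin{lem}
If $r>q$, then $\kappa<0$.
\end{lem}
\begin{proof}
Suppose $\kappa\ge0$. Then $b_d>0$, because $r>1$. With $K:=\{d\}\cup\{j:b_j>\frac1r\}$ we have
$$
 \kappa=2\sum_{j\in K}b_j+\sum_{j\notin K}b_j^++\frac{d-|K|}r-n .
$$
For large $T=4^m$ consider the disjoint sets
$$
 \Omega_T:=\big\{cT/2\le x_j\le cT\ \text{for }j\in K,\quad|x_j|\le cT^{1/2}\ \text{for }j\notin K\big\}.
$$

If $|K|=d$, Bessel asymptotics show that $|\Ex1|\gtrsim T^{-n/2}$ on a fixed proportion of $\Omega_T$. Hence $\|w\Ex1\|_{L^q(\Omega_T)}\gtrsim T^{\kappa/2}\ge1$, and $\Ex_\alpha1\notin L^q$.

If $|K|<d$, the sets $\Sigma_T:=\{\omega:T^{-1/2}<\omega_j\le2T^{-1/2}\text{ for }j\notin K\}$ are disjoint and have measure $\simeq T^{-(d-|K|)/2}$. Partition $\Sigma_T$ into sets $\theta$ of diameter $\les T^{-1/2}$ and measure $\simeq T^{-n/2}$, and put $v_\theta:=\sigma(\Sigma_T)^{-1/r}$. Given $x\in\Omega_T$, choose $\omega^0\in\Sigma_T$ such that $\omega^0_K$ is a positive multiple of $x_K$. Then $x=|x_K|\omega^0+O(cT^{1/2})$. So $x\cdot(\omega-\omega^0)=O(c)$ on the set $\theta$ containing $\omega^0$, and $|\Ex\ind_\theta(x)|\gtrsim T^{-n/2}$. The weighted square function therefore has norm $\gtrsim T^{\kappa/2}\ge1$ in $L^q(\Omega_T)$. Using $N$ values of $T$ at once in \eqref{eq:Kh} gives $N^{1/q}\les N^{1/r}$, a contradiction.
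\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
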